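# Attractive Interspecies Interaction in Mixtures of Strontium and Lithium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign of the interspecies $s$-wave scattering length in the double degenerate ⁶Li–⁸⁴Sr mixture, for which only the magnitude $(7.1^{+2.6}_{-1.7})a_0$ was known. The published thermalization rates for ⁸⁴Sr and ⁸⁸Sr are combined with mass scaling and with the energy dependence of the cross section. If their error bars hold and they were measured at a common temperature of at most 200 µK, then $-16a_0<a_{84}\le-5.4a_0$ and $-33a_0<a_{88}\le-18a_0$. Hence ⁶Li attracts all four stable Sr isotopes. For the *ab initio* number of bound states, the same analysis gives a ⁷Li–⁸⁸Sr scattering length above $100a_0$ in magnitude.

---

The sign of the interspecies scattering length is a basic parameter of a Bose-Fermi mixture. It decides whether a condensate draws fermions in or pushes them out. Together with the magnitude, it also locates the most weakly bound molecular level. Thermalization measurements at very low temperature give the magnitude alone.

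Two-photon photoassociation has settled this question for LiYb [1] and RbSr [2]. For Li-Sr, Ye *et al.* [3] produced a ⁸⁴Sr condensate in contact with ⁶Li at $T/T_F=0.33(3)$, and estimated $|a_{84}|=(7.1^{+2.6}_{-1.7})a_0$. Here $a_x$ is the ⁶Li–ˣSr scattering length and $a_0$ is the Bohr radius. Ma *et al.* [4] had found $|a_{88}|=(14.4^{+4.9}_{-3.2})a_0$. A later study [5] found severe three-body loss in ⁷Li–⁸⁸Sr, which suggests a large scattering length for that pair. Molecular spectroscopy has characterized the bottom of the LiSr well [6]. To our knowledge, the signs of $a_{84}$ and $a_{88}$ have remained open.

In this work, we show that the existing data require both to be negative. Two effects make this possible. First, the shift from ⁸⁴Sr to ⁸⁸Sr has a known direction and exceeds $10a_0$ in the relevant range, more than the few $a_0$ anticipated in Ref. [3]. Second, finite collision energy moves a small effective scattering length toward positive values. The strategy follows the Cs-Yb analysis of Guttridge *et al.* [7], and uses the transport cross section as advocated by Frye and Hutson [8]. The new elements are the application to Li-Sr and an analytic argument that does not need the exact measurement temperature.

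This is a theoretical reanalysis. It improves the scattering-length result of Ref. [3], but not the degeneracy reached there.

Section I sets up the collision model. Section II derives the signs and values. Section III gives the consequences for several Li-Sr mixtures, and Sec. IV concludes.

## I. Mass scaling and thermalization in the Li-Sr potential

We use one isotope-independent potential with tail $-C_6/r^6$, where $C_6=2.02\times10^3$ a.u. [9]. Its interior enters through a single phase, independent of energy and partial wave. For reduced mass $\mu$, the scales are

$$\beta=(2\mu C_6/\hbar^2)^{1/4}=80.2a_0,\qquad \bar a=0.478\beta=38.35a_0,\qquad T_\beta=\frac{\hbar^2}{2\mu\beta^2k_B}=2.40\ \text{mK}.$$

Their variation among Sr isotopes is negligible. Corrections to this standard model are of relative order $(10a_0/\beta)^2\approx2\%$.

The Gribakin-Flambaum formula [10] reads

$$a=\bar a(1-\tan\theta),\qquad \Phi=N\pi+\frac{\pi}{8}+\theta,\qquad |\theta|<\frac{\pi}{2}. \tag{1}$$

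Here $\Phi\propto\sqrt\mu$ is the zero-energy semiclassical phase and $N$ is the number of bound states.

Kotochigova *et al.* [11] list 30 vibrational levels for ⁷Li⁸⁸Sr, with a well depth of 2367 cm⁻¹. Dividing the corresponding phase by $\sqrt{\mu_{7,88}/\mu_{6,88}}=1.07429$ gives $27.6<\Phi/\pi<28.5$ for ⁶Li⁸⁸Sr. We take $N=28$ as the reference value. Other calculated depths run from 2075 to 2587 cm⁻¹ [6,12]. Scaling $\Phi$ with the square root of the depth, we allow $26\le N\le30$. Since $1-\sqrt{\mu_{6,84}/\mu_{6,88}}=1.520\times10^{-3}$,

$$\theta_{88}=\theta_{84}+\gamma,\qquad 0.122<\gamma<0.147. \tag{2}$$

We next identify what a thermalization experiment measures. Consider Maxwellian gases at temperatures $T_1$ and $T_2$, and put $M=m_1+m_2$ and $T=\mu(T_1/m_1+T_2/m_2)$. A pair with relative velocity $\mathbf g$ has mean center-of-mass velocity $\mathbf V=\mu(T_1-T_2)\mathbf g/(MT)$. It transfers energy at the rate $\mu(\mathbf V\cdot\mathbf g)\,g\,\sigma_{\rm tr}$ per unit density, where

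$$\sigma_{\rm tr}=4\pi\sum_{l\ge0}(l+1)D_l^2,\qquad D_l=\frac{\sin(\delta_{l+1}-\delta_l)}{k}.$$

Averaging over $\mathbf g$, with heat capacity $3k_B$ per trapped atom, gives the known rate [7,13]

$$\frac1\tau=\frac{\xi}{3}\,\bar n\,\bar v\,4\pi A^2,\qquad A^2=\frac{\langle\sigma_{\rm tr}\rangle}{4\pi},\qquad \langle f\rangle=\frac12\int_0^\infty x^2e^{-x}f(xk_BT)\,dx. \tag{3}$$

Here $\xi=4\mu/M$, $\bar n$ is the overlap density and $\bar v$ is the mean relative speed.

The measured quantity is therefore $A$, which equals $|a|$ only as $T\to0$. The rate formula in Ref. [3] has 2.7 in place of 3, which would make $A$ larger than the reported magnitudes by a factor 1.054. To cover either convention, we widen the published intervals to

$$5.4\le A_{84}/a_0\le10.3,\qquad 11.2\le A_{88}/a_0\le20.4. \tag{4}$$

The phase shifts follow from Gao's exact solution [14]. Measure $r$ in units of $\beta$, and set $\epsilon=(k\beta)^2$, $y=1/(2r^2)$ and $\nu_0=(2l+1)/4$. The short-range condition is $u\propto r^{3/2}\cos(y-\pi/4-\phi)$, with $\phi=\theta-3\pi/8$. Two solutions of the radial equation are

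$$F=\sqrt r\sum_jB_jJ_{\nu+j}(y),\qquad G=\sqrt r\sum_j(-1)^jB_jJ_{-\nu-j}(y),$$

$$[(\nu+j)^2-\nu_0^2]B_j+\frac{\epsilon}{16}\left[\frac{B_{j-1}}{\nu+j-1}+\frac{B_{j+1}}{\nu+j+1}\right]=0 .$$

Eliminating $B_{\pm1}$ from the $j=0$ equation gives $\eta_l\equiv\pi(\nu_0-\nu)$ to leading order:

$$\eta_0=\pi\epsilon^2/15,\qquad \eta_1=-\pi\epsilon^2/35,\qquad \eta_2=\pi\epsilon^2/315.$$

As $r\to0$, $F$ and $G$ oscillate with equal amplitudes as $\cos(y-\pi/4-\chi\mp\pi\nu/2)$, where

$$\chi=\frac{B_1-B_{-1}}{B_0}+O(\epsilon^3)=-\frac{\epsilon}{(2l-1)(2l+3)}+O(\epsilon^3).$$

As $r\to\infty$, they become proportional to $\sqrt rJ_{\mp2\nu}(\sqrt\epsilon\,r)$, with amplitude ratio

$$\lambda=\left(\frac{\epsilon}{16}\right)^{2\nu}\frac{\Gamma(1-\nu)\Gamma(1-\nu-\nu_0)\Gamma(1-\nu+\nu_0)}{\Gamma(1+\nu)\Gamma(1+\nu-\nu_0)\Gamma(1+\nu+\nu_0)}\,[1+O(\epsilon^2)].$$

For $l=0$ the last factor is $1+0.002\epsilon^2$. Imposing the short-range condition gives

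$$\tan(\delta_l-\eta_l)=-\frac{K\cos2\eta_l}{1-K\sin2\eta_l},\qquad K=(-1)^l\lambda\,\frac{\sin(\phi-\chi+\pi\nu/2)}{\sin(\phi-\chi-\pi\nu/2)}. \tag{5}$$

Expanding in $\nu-\nu_0$, we obtain

$$
\begin{aligned}
\delta_0&=\eta_0-\arctan(kb),\\
b&=\bar a\,e^{\epsilon^2(0.078-\frac{2}{15}\ln\epsilon)}\left[1+\eta_0-(1-\eta_0)\tan\!\left(\theta-\frac\epsilon3+\frac{\eta_0}{2}\right)\right],\\
\delta_1&=\eta_1+0.1162\,\epsilon^{3/2}\left[1+\tan\!\left(\theta-\frac\pi4+\frac\epsilon5\right)\right],\qquad \delta_2=\eta_2 .
\end{aligned}\tag{6}
$$

These expressions reproduce the known effective range and $p$-wave scattering volume [14].

Higher partial waves matter only through a narrow $f$-wave resonance. Equation (5) puts it at $\epsilon_r=45(\pi/4-\theta)$, so it occurs only for $a>0$. Its half-width is $4.7\times10^{-4}\epsilon_r^{7/2}$, and it enters $\sigma_{\rm tr}$ with weight $3+4$. Integrating the Lorentzian, it adds to $A^2$ the amount

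$$0.0052\,\beta^2(T/T_\beta)^{3/2}x^{9/2}e^{-x},\qquad x=\epsilon_rT_\beta/T.$$

This is largest at $x=9/2$, and is below $8a_0^2$ for $T\le200$ µK.

## II. Signs and values of the scattering lengths

Lengths in this section are in units of $a_0$. Reference [3] does not state the temperature of its measurement, and we do not have the raw data of either experiment. We assume $T\le200$ µK, since the hottest mixture described in Ref. [3] is at about 180 µK. Scattering lengths comparable to $\bar a$ or larger give cross sections well above the measured ones and need not be considered.

Separating the mean of $D_0$ from its spread gives the exact decomposition

$$A^2=d^2+W,\qquad d=a+s=\langle D_0\rangle,\qquad W=\operatorname{Var}D_0+\sum_{l\ge1}(l+1)\langle D_l^2\rangle. \tag{7}$$

We call $s$ the thermal shift. With $t=\tan\theta$, Eq. (6) gives at low temperature

$$s=3c\,\frac{T}{T_\beta},\qquad W=(3c^2+24v^2)\frac{T^2}{T_\beta^2}, \tag{8}$$

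$$v=\frac{0.232\,\beta t}{1+t},\qquad c=\frac{\bar a(1+t^2)}{3}+v-\frac{a^3}{2\beta^2}.$$

Table I covers higher temperatures. It was evaluated by hand from Eq. (6) with three-point Gauss-Laguerre quadrature, using nodes $x=1.517,\,4.312,\,9.171$ and weights $0.5187,\,0.4529,\,0.0284$. For example, $a=-3$ at 200 µK gives $D_0=0.65,\,5.61,\,11.94$ and $|D_1|=0.89,\,2.00,\,3.15$ at the nodes.

The largest term omitted from Eq. (6) is about $-0.045\epsilon^3$ in the $s$-wave $\chi$. Since $\langle\epsilon^3\rangle\le0.035$, we estimate the truncation error in $s$ to be at most 0.3.

**Table I.** Thermal shift $s$ and spread $W$. The $f$-wave resonance may add up to 8 to $W$ when $a>0$.

| $a$ | 4 | 0 | −3 | −6 | −12 | −18 | −24 | −33 |
|---|---|---|---|---|---|---|---|---|
| $s$, 100 µK | 2.9 | 3.2 | 3.5 | 3.8 | 4.4 | 5.0 | 5.8 | 7.0 |
| $W$, 100 µK | 3.3 | 4.1 | 4.8 | 5.5 | 7.0 | 8.8 | 11 | 15 |
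| $s$, 200 µK | 5.1 | 5.7 | 6.2 | 6.7 | 7.8 | 9.0 | 10.2 | 12.3 |
| $W$, 200 µK | 8.7 | 11 | 13 | 15 | 20 | 25 | 31 | 42 |

Equation (8) and Table I show three properties, apart from the resonance.

(i) Both $s$ and $W$ are positive, increase with $T$ and decrease with $a$, while $d$ increases with $a$.

(ii) For $a\le0$, $W<s^2$.

(iii) For $-18\le a\le-11$, $W\le3s$ and $s(a+10)\le0.85\,s(a)$.

Whenever $d\le0$, property (ii) gives $A\le|d|+s=-a$. Thus

$$d\le0\quad\Longrightarrow\quad a\le-A. \tag{9}$$

**Strontium-88.** Suppose that $d_{88}\ge0$, so that $a_{88}>-12$ by Table I. There are two cases.

- If $a_{88}\le4$, then $d_{88}\le9.1$ and $W_{88}<21+8$. Hence $A_{88}^2<112<11.2^2$, contradicting Eq. (4).
- If $a_{88}>4$, then $\theta_{88}<0.731$. Equation (2) gives $\theta_{84}<0.609$, so $A_{84}\ge d_{84}\ge a_{84}>11.5$. This also contradicts Eq. (4).

Therefore $d_{88}<0$, and Eq. (9) gives $a_{88}\le-11.2$. On the other side, $a_{88}\le-33$ would give $A_{88}\ge|d_{88}|\ge20.7$, which is too large. Transferring these limits with Eq. (2) yields

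$$-33<a_{88}\le-11.2,\qquad -16<a_{84}<1.6,\qquad a_{84}-a_{88}>10. \tag{10}$$

These bounds hold even if the two measurements were made at different temperatures.

**Strontium-84.** Now take the two temperatures to be equal, and suppose that $a_{84}>-5.4$. Equations (4) and (9) then force $d_{84}>0$. If $a_{84}\le-3$, Table I gives $d_{84}<3.3$ and $W_{84}<16$, so $A_{84}^2<27<5.4^2$. We may therefore assume $a_{84}>-3$. Equation (2) then gives $a_{88}>-18$, so $W_{88}<26$.

For such $W_{88}$, Eq. (4) implies

$$|d_{88}|\ge\sqrt{11.2^2-W_{88}}\ge11.2-W_{88}/21 .$$

Property (iii) and Eq. (10) give $s_{88}-s_{84}\ge0.15\,s_{88}\ge W_{88}/20$. The data thus require an isotope shift

$$a_{84}-a_{88}=d_{84}+|d_{88}|+(s_{88}-s_{84})\ge11.2+\sqrt{5.4^2-W_{84}}. \tag{11}$$

Mass scaling supplies at most $\bar a[\tan(\theta_{84}+0.147)-\tan\theta_{84}]$, which decreases with $a_{84}$. This is too little in both remaining cases.

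- For $-3<a_{84}\le0$, we have $W_{84}<14$. Equation (11) requires more than 15.0, but mass scaling allows less than 14.7.
- For $a_{84}>0$, we have $W_{84}<12+8$. Equation (11) requires more than 14.2, but mass scaling allows less than 13.4.

Hence $a_{84}\le-5.4$. The phases for ⁸⁶Sr and ⁸⁷Sr are $\theta_{84}+0.511\gamma$ and $\theta_{84}+0.758\gamma$. Applying Eq. (1) once more gives the main result:

$$
\boxed{\begin{aligned}
-16&<a_{84}\le-5.4, &\qquad -24&<a_{86}<-11,\\
-29&<a_{87}<-14, &\qquad -33&<a_{88}\le-18.
\end{aligned}}\tag{12}
$$

The sign arguments also go through for the lower count $N\approx23$ quoted in Ref. [3]. In that case $\gamma>0.108$, and the limit 11.5 above becomes 10.8, which still violates Eq. (4).

Most of the width of Eq. (12) comes from the unknown temperature. To show this, we read the published error bars as independent standard deviations of $\ln A$ and fit both measurements together. We use central values 7.5 and 15.2, and $N=28$.

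**Table II.** Joint fit at a specified measurement temperature.

| $T$ | $a_{84}$ | $a_{88}$ | minimum chi-square |
|---|---|---|---|
| → 0 | −6.5 ± 1.6 | −21 ± 2 | 1.6 |
| 100 µK | −10.3 ± 1.9 | −27 ± 3 | 1.4 |
| 200 µK | −12.7 ± 2.5 | −30 ± 4 | 1.0 |

Solutions with $a_{84}>0$ have a chi-square of about 9 or more. The published magnitude of $a_{84}$ is close to the fitted one only if the measurement was made well below 100 µK.

The two published error bars have similar relative sizes and may share a calibration. If both rates had been overestimated fourfold, far outside those bars, the pair $a_{84}\approx+3.5$, $a_{88}\approx-7$ would fit at low temperature. The sign of $a_{88}$ survives such a rescaling, because $a_{88}\ge0$ would make $A_{84}>A_{88}$.

## III. Properties of the Li-Sr mixtures

In the degenerate mixture of Ref. [3], the condensate forms a potential well for lithium. The reported atom number and trap frequencies, with $a_{\rm Sr}=123a_0$, give a Thomas-Fermi chemical potential $\mu_{\rm Sr}=k_B\times142$ nK. At the condensate center, a Li atom has the mean-field energy

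$$U=\mu_{\rm Sr}\,\frac{m_{\rm Sr}}{2\mu}\,\frac{a_{84}}{a_{\rm Sr}}=k_B\times8.6\ \text{nK}\times\frac{a_{84}}{a_0}.$$

The well is therefore about 45 to 140 nK deep, or 3% to 9% of the Fermi energy.

The choice of isotope also matters for sympathetic cooling, which near degeneracy is governed by $a^2$. The ratios $(a_x/a_{84})^2$ are smallest at the negative end of Eq. (12) and for the smallest $\gamma$. Even there they exceed 2, 3 and 4 for ⁸⁶Sr, ⁸⁷Sr and ⁸⁸Sr, respectively.

Finally, we scale to ⁷Li–⁸⁸Sr, for which $\bar a=39.8a_0$ and $\Phi$ is larger by the factor 1.07429. Equation (12) gives $0.310\le\theta_{88}/\pi\le0.343$. Modulo $\pi$, the new phase is

$$\theta_{7,88}=1.07429\,\theta_{88}+0.07429\,(N+\tfrac18)\pi .$$

**Table III.** Predicted ⁷Li–⁸⁸Sr scattering length for each number $N$ of ⁶Li⁸⁸Sr levels.

| $N$ | 26 | 27 | 28 | 29 | 30 |
|---|---|---|---|---|---|
| $a_{7,88}/a_0$ | −19 to −6 | −64 to −37 | −260 to −120 | magnitude above 430 | 150 to 220 |

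For the reference value $N=28$, and for $N=29$ or 30, this pair lies near a pole of the scattering length. That offers an explanation of the strong loss found in Ref. [5], which was not an input to our analysis. In contrast, a positive $a_{88}$ within Eq. (4) would give $|a_{7,88}|<60a_0$ for every $26\le N\le29$. The comparison is qualitative, since we have not calculated the recombination rate.

## IV. Conclusion

The published thermalization rates, analyzed together, show that the ⁶Li–Sr interaction is attractive. They give signed scattering lengths for all four Sr isotopes, two of which had no published thermalization estimate. The result is conditional on the single-channel model, the range of $N$, the published error bars and temperatures of at most 200 µK. The sign of $a_{84}$ also assumes that the two measurement temperatures were equal. Without that assumption, Eq. (10) still applies.

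The sign can be tested without an absolute density calibration. By Eq. (8), the thermalization cross section initially falls with temperature for $a<0$ and rises for $a>0$. For $a_{84}=-10a_0$, it should drop by a factor of about 2.5 between the ultracold limit and 100 µK. Since the ranges in Table III do not overlap, a signed measurement of $a_{7,88}$ would also fix the number of LiSr vibrational levels.

## References

[1] A. Green *et al.*, "Two-photon photoassociation spectroscopy of the ²Σ⁺ YbLi molecular ground state," arXiv:1903.00603.

[2] A. Ciamei *et al.*, "The RbSr ²Σ⁺ ground state investigated via spectroscopy of hot & ultracold molecules," arXiv:1806.08586.

[3] Z.-X. Ye, L.-Y. Xie, Z. Guo, X.-B. Ma, G.-R. Wang, L. You, and M. K. Tey, "Double Degenerate Bose-Fermi Mixture of Strontium and Lithium," arXiv:2006.15654.

[4] X.-B. Ma *et al.*, Chin. Phys. Lett. **36**, 073401 (2019); Erratum, **36**, 109902 (2019). We use the corrected value as quoted in Ref. [3].

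[5] "Measurement of three-body recombination coefficient of ultracold lithium and strontium atoms," arXiv:2404.01098.

[6] E. Schwanke *et al.*, J. Phys. B **50**, 235103 (2017).

[7] A. Guttridge *et al.*, "Interspecies thermalization in an ultracold mixture of Cs and Yb in an optical trap," arXiv:1704.03270. For a related finite-temperature analysis of He*-Rb, see S. Knoop *et al.*, arXiv:1404.4826.

[8] M. D. Frye and J. M. Hutson, "Collision cross sections for the thermalization of cold gases," arXiv:1403.1196.

[9] A. Derevianko, S. G. Porsev, and J. F. Babb, At. Data Nucl. Data Tables **96**, 323 (2010). A 3% change in $C_6$ changes $\beta$ by less than 1%.

[10] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).

[11] S. Kotochigova *et al.*, J. Chem. Phys. **135**, 164108 (2011), Table IV.

[12] R. Guérout, M. Aymar, and O. Dulieu, Phys. Rev. A **82**, 042508 (2010).

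[13] A. Mosk *et al.*, Appl. Phys. B **73**, 791 (2001); M. Anderlini and D. Guéry-Odelin, Phys. Rev. A **73**, 032706 (2006).

[14] B. Gao, Phys. Rev. A **58**, 1728 (1998); **58**, 4222 (1998); **80**, 012702 (2009).
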